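\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\sE{\mathcal E}\def\sF{\mathcal F}\def\sG{\mathcal G}
\def\bE{\mathbb E}\def\bP{\mathbb P}\def\R{\mathbb R}\def\N{\mathbb N}
\def\1{\mathbf 1}\def\eps{\varepsilon}\def\vp{\varphi}\def\fm{\mathfrak m}
\def\VD{\mathrm{VD}}\def\RVD{\mathrm{RVD}}\def\Ch{\mathrm{Ch}}
\def\J{\mathrm J}\def\E{\mathrm E}\def\PI{\mathrm{PI}}
\def\CAP{\mathrm{Cap}}\def\CSJ{\mathrm{CSJ}}\def\UJS{\mathrm{UJS}}
\def\UHK{\mathrm{UHK}}\def\UHKD{\mathrm{UHKD}}\def\NDL{\mathrm{NDL}}
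\def\SHK{\mathrm{SHK}}\def\PHI{\mathrm{PHI}}\def\Diff{\mathrm{Diff}}

\begin{document}

\title[Sharp heat kernel estimates for jump processes]
{Sharp heat kernel estimates and their stability for symmetric jump
processes with arbitrary scaling indices on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a symmetric pure jump process on a metric measure space with volume
doubling and reverse volume doubling. Its jumping kernel has mixed polynomial
growth, and its scale function need not be comparable to the rate function of
the jumps. We find matching upper and lower bounds for the heat kernel at all
times. We prove that they are equivalent to the bounds on the jumping kernel
together with a Poincar\'e inequality and an upper bound on the capacity of
balls.

Earlier stability theorems in this setting required a lower scaling index
greater than $1$, the chain condition, and a cut-off Sobolev inequality or an
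equivalent of it. We remove the first two assumptions and replace the third by
the capacity bound. On spaces carrying a sub-Gaussian diffusion we obtain sharp
estimates for every possible rate function. We also characterize the parabolic
Harnack inequality for pure jump processes without a cut-off Sobolev
inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two-sided heat kernel estimates record how the geometry of a space governs a
Markov process on it. One would like to characterize them by conditions that
can be checked and that persist when the Dirichlet form is replaced by a
comparable one. For symmetric jump processes on a metric measure space
$(M,d,\mu)$, the model case is a jumping kernel
\begin{equation}\label{e:introJ}
J(x,y)\asymp\frac1{V(x,d(x,y))\,\psi(d(x,y))},
\end{equation}
where $V(x,r)=\mu(B(x,r))$ and $\psi$ grows between two positive powers. For
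powers below $2$ and uniform volume growth, Chen and Kumagai \cite{CK08} proved
that
\begin{equation}\label{e:stable}
p(t,x,y)\asymp\frac1{V(x,\psi^{-1}(t))}\wedge
\frac t{V(x,d(x,y))\,\psi(d(x,y))}.
\end{equation}
For general powers, \eqref{e:stable} was characterized in \cite{CKW1,GHH18} by
\eqref{e:introJ} and a cut-off Sobolev or generalized capacity inequality.
Murugan \cite{Mu26} recently reduced the latter to an ordinary capacity bound,
by adapting Eriksson-Bique's solution \cite{EB} of the resistance conjecture.

If the jumps are too light, \eqref{e:stable} fails. The time needed to leave a
ball of radius $r$ is then described by a smaller function $\Phi(r)$. As in
\cite{BKKL2}, we call $\psi$ the \emph{rate function} and $\Phi$ the
\emph{scale function}. The heat kernel acquires an exponential term, as shown
for subordinate processes in \cite{Mi,CKSV} and on $\R^n$ in \cite{BKKL1}. The
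stability theory for this situation is due to Bae, Kang, Kim and Lee
\cite[Theorem 2.17 and Corollary 2.18]{BKKL2} and, independently, to Chen,
Kumagai and Wang \cite{CKW3}. It gives matching upper and lower bounds under
three restrictions.
\begin{itemize}
\item[(a)] The lower scaling index of $\Phi$ exceeds $1$. In \cite{CKW3} one
may instead have $\Phi=\psi$ on all of $(0,1]$ or on all of $(1,\infty)$.
\item[(b)] The metric satisfies the chain condition.
\item[(c)] Besides \eqref{e:introJ} and a Poincar\'e inequality, one must
verify a cut-off Sobolev inequality, a generalized capacity inequality, or
two-sided exit time bounds.
\end{itemize}
If $M$ carries a sub-Gaussian diffusion, \cite[Theorem 2.19]{BKKL2} gives
bounds without (a) and (b). They do not match, because the lower bound has no
exponential term.

The purpose of this paper is to remove all three restrictions. Let
$m_\Phi(t,x,y)$ be the least $n\ge1$ such that $x$ and $y$ can be joined in $n$
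steps of length at most $\Phi^{-1}(t/n)$. This number may be infinite. Our main
result, Theorem \ref{t:main}, concerns the estimate
\begin{equation}\label{e:intromain}
p(t,x,y)\asymp\frac1{V(x,\Phi^{-1}(t))}\wedge
\left(\frac t{V(x,d(x,y))\psi(d(x,y))}
+\frac{e^{-a\,m_\Phi(t,x,y)}}{V(x,\Phi^{-1}(t))}\right),
\end{equation}
where $a$ may take different values in the two bounds. We show that it is
equivalent to \eqref{e:introJ}, the Poincar\'e inequality and the capacity upper
bound. The indices of $\Phi$ and $\psi$ are arbitrary positive numbers, and $M$
need not be connected. In the presence of a sub-Gaussian diffusion, Theorem
\ref{t:diff} gives matching bounds for every possible rate function. In
particular, under the chain condition the upper bound of
\cite[Theorem 2.19]{BKKL2} is always sharp.

The proof has three ingredients. First, we sort the paths by the dyadic size of
their largest jump. This gives the upper bound directly, for any indices. It
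rests on Meyer's decomposition as used in \cite{BGK,CKW1,BKKL2}; see also
\cite{GHHt} for comparisons of truncated kernels.

Second, we show that the Poincar\'e inequality and the capacity bound imply the
cut-off Sobolev inequality. The strategy, which combines Whitney blending with
equilibrium potentials, is that of \cite{EB,Mu26}. The non-local version in
\cite{Mu26} needs two-sided bounds on $J$ in terms of $\Phi$, which fail here.
We control the long jumps by a Hardy-type inequality and need only the upper
bound on $J$. This also answers the part of a question in
\cite[Section 1]{Mu26} that concerns the parabolic Harnack inequality for pure
jump processes (Corollary \ref{c:phi}).

Third, we compare chain counts at different times. Such counts are familiar
from the theory of diffusions \cite{HK99,GT,Mu20,Cha}, where chains can always
be refined by a theorem of Murugan \cite{Mu20}. For jump processes they cannot.
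We adapt Murugan's argument to show that either a chain can be refined, or the
jump term in \eqref{e:intromain} already dominates the exponential term.

Section \ref{s:set} states the results. Sections \ref{s:gen} and \ref{s:diff}
contain the proofs, and Section \ref{s:ex} gives examples in which (a) or (b)
fails.

\medskip
\noindent{\it Notations}: The letters $c,C$ denote positive constants whose
values may change from line to line. They depend only on the constants in the
hypotheses. We write $f\asymp g$ if $cg\le f\le Cg$, and use $\wedge,\vee$ for
minimum and maximum. We put $\N=\{1,2,\dots\}$ and $\inf\emptyset=\infty$. For an
open ball $B=B(x,r)$ we write $kB=B(x,kr)$ and
$f_B=\mu(B)^{-1}\int_Bf\,d\mu$.

\section{Settings and main results}\label{s:set}

\subsection{Settings}

Throughout, $(M,d)$ is a separable metric space whose balls are relatively
compact, and $\mu$ is a Radon measure of full support with $\mu(M)=\infty$.

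\begin{definition}
The conditions $\VD$ and $\RVD$ are, respectively, the upper and the lower bound
in
\[
c(R/r)^{d_1}\le V(x,R)/V(x,r)\le C(R/r)^{d_2},\qquad x\in M,\ 0<r\le R,
\]
with some $d_1,d_2>0$. The \emph{chain condition} $\Ch$ holds if there is
$A\ge1$ such that, for all $x,y\in M$ and $n\in\N$, some points
$x=x_0,\dots,x_n=y$ satisfy $d(x_{i-1},x_i)\le A\,d(x,y)/n$ for all $i$.
\end{definition}

We often use the following consequence of $\VD$:
\begin{equation}\label{e:vd}
V(x,r)\le C\big(1+d(x,z)/r\big)^{d_2}V(z,r).
\end{equation}

\begin{definition}
An increasing homeomorphism $\phi$ of $[0,\infty)$ is \emph{admissible}, with
indices $0<\theta_1\le\theta_2$, if
$c(R/r)^{\theta_1}\le\phi(R)/\phi(r)\le C(R/r)^{\theta_2}$ for $0<r\le R$.
\end{definition}

A non-decreasing $\phi$ with these bounds is comparable to the admissible
function $\int_0^r\phi(s)s^{-1}ds$. So continuity and strict monotonicity are
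only a normalization. \emph{From now on, $\Phi$ and $\psi$ are admissible, with
indices $\alpha_1\le\alpha_2$ and $\beta_1\le\beta_2$ respectively, and
$\Phi\le\psi$.} The last inequality is natural by \cite[Remark 2.7]{BKKL2}.

Let $(\sE,\sF)$ be a regular Dirichlet form on $L^2(M,\mu)$ of pure jump type,
\[
\sE(u,v)=\iint(u(x)-u(y))(v(x)-v(y))\,J(dx,dy),
\]
where $J$ is a symmetric Radon measure off the diagonal. Put
$\sF_b=\sF\cap L^\infty$. Let $X$ be the associated Hunt process. It has
lifetime $\zeta$ and starts from the points of $M_0$, the complement of a
properly exceptional set \cite{FOT}. We write $\tau_D$ for the exit time from
$D$. A \emph{heat kernel} is a transition density $p(t,x,y)$ of $X$ that is
symmetric and satisfies the Chapman--Kolmogorov equation at all points of $M_0$.
For open $D$, the killed kernel is
\begin{equation}\label{e:hunt}
p^D(t,x,y)=p(t,x,y)-\bE^x\big[p(t-\tau_D,X_{\tau_D},y);\,\tau_D<t\big].
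\end{equation}

Whenever $J$ has a symmetric density $J(x,y)$ with respect to $\mu\otimes\mu$,
we put, for measurable $u$,
\[
\Gamma(u)(x)=\int_M(u(x)-u(y))^2J(x,y)\,\mu(dy),\qquad
\sE_D(u)=\iint_{D\times D}(u(x)-u(y))^2J(dx,dy),
\]
and $\sE(u)=\sE_M(u)$.

\begin{definition}
(i) $\J_\psi$ holds if $J$ has a symmetric density satisfying \eqref{e:introJ}
for all $x\ne y$. If only the upper bound is required, we write
$\J_{\psi,\le}$.

(ii) $\UJS$ holds if $J$ has a symmetric density with
$J(x,y)\le CV(x,r)^{-1}\int_{B(x,r)}J(z,y)\,\mu(dz)$ for a.e.\ $x,y$ and all
$0<r\le d(x,y)/2$.

(iii) $\E_\Phi$ holds if $\bE^x\tau_{B(x,r)}\asymp\Phi(r)$ for $x\in M_0$ and
$r>0$.

(iv) $\PI(\Phi)$ holds if there is $\kappa\ge1$ such that, for all $f\in\sF_b$
and all balls $B$ of radius $r$,
\begin{equation}\label{e:PI}
\int_B(f-f_B)^2d\mu\le C\Phi(r)\,\sE_{\kappa B}(f).
\end{equation}

(v) A \emph{cutoff function} for $D\subset D'$ is a function $\vp\in\sF$ with
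$\1_D\le\vp\le\1_{D'}$ a.e. The condition $\CAP(\Phi)$ holds if each pair
$B(x,r)\subset B(x,2r)$ has a cutoff function with
$\sE(\vp,\vp)\le CV(x,r)/\Phi(r)$.

(vi) $\CSJ(\Phi)$ holds if there is $C_0\in(0,1]$ with the following property.
For $0<r\le R$, a.e.\ $x_0$ and all $f\in\sF$, some cutoff function $\vp$ for
$B(x_0,R)\subset B(x_0,R+r)$ satisfies
\[
\int_{B^*}f^2\,\Gamma(\vp)\,d\mu\le
C\iint_{U\times U^*}(f(x)-f(y))^2J(dx,dy)+\frac C{\Phi(r)}\int_{B^*}f^2d\mu.
\]
Here $B^*=B(x_0,R+(1+C_0)r)$, $U=B(x_0,R+r)\setminus B(x_0,R)$ and
$U^*=B^*\setminus B(x_0,R-C_0r)$.
\end{definition}

Since $\Phi\le\psi$, the condition $\J_{\psi,\le}$ implies $\J_{\Phi,\le}$.
Under $\VD$, the condition $\J_\psi$ implies $\UJS$. Summing over dyadic annuli
shows that $\VD$ and $\J_{\psi,\le}$ imply
\begin{equation}\label{e:tail}
\int_{B(x,r)^c}J(x,y)\,\mu(dy)\le\frac C{\psi(r)}.
\end{equation}

\begin{definition}
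For $\eps>0$, let $N_\eps(x,y)$ be the least $n\ge0$ for which there are points
$x=x_0,\dots,x_n=y$ with $d(x_{i-1},x_i)\le\eps$ for all $i$. For admissible
$\phi$, define
\[
m_\phi(t,x,y)=\inf\{n\in\N:\ N_{\phi^{-1}(t/n)}(x,y)\le n\}.
\]
We also use the radial quantities
\[
\phi_*(r,t)=\inf\{n\in\N:\ n\phi(r/n)\le t\},\qquad
\phi_1(r,t)=\sup_{s>0}\Big[\frac rs-\frac t{\phi(s)}\Big].
\]
\end{definition}

The count $m_\phi$ is the one used for diffusions; see
\cite[Proposition 3.7]{Cha}, where this version is attributed to Baudoin. The
function $N_\eps$ is a metric with values in $[0,\infty]$, and
$N_\eps\ge d/\eps$. The sets $\{y:N_\eps(x,y)\le n\}$ are compact, so $m_\phi$
is lower semicontinuous in $y$. It is non-increasing in $t$, and
\begin{equation}\label{e:mbasic}
m_\phi(t,x,y)\ge\phi_*(d(x,y),t)\ge\frac{d(x,y)}{\phi^{-1}(t)},\qquad
m_\phi(t,x,y)=1\ \text{ if }d(x,y)\le\phi^{-1}(t).
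\end{equation}

We abbreviate
\[
R_t=\Phi^{-1}(t),\qquad j(t,x,y)=\frac t{V(x,d(x,y))\psi(d(x,y))},\qquad
m^{(\lambda)}(t,x,y)=m_\Phi(\lambda t,x,y),
\]
with $j(t,x,x)=\infty$. For a function $\fm=\fm(t,x,y)$ with values in
$[0,\infty]$, let
\[
\sG[\fm](t,x,y)=\frac1{V(x,R_t)}\wedge
\left(j(t,x,y)+\frac{e^{-\fm(t,x,y)}}{V(x,R_t)}\right).
\]

\begin{definition}
Each of the following conditions includes the existence of a heat kernel, and is
required for $t>0$ and $x,y\in M_0$.

(i) $\SHK(\Phi,\psi;\fm)$ holds if there are $a_L,a_U>0$ such that
\[
c\,\sG[a_L\fm](t,x,y)\le p(t,x,y)\le C\,\sG[a_U\fm](t,x,y).
\]

(ii) $\UHKD(\Phi)$ holds if $p(t,x,x)\le C/V(x,R_t)$.

(iii) $\UHK(\Phi)$ holds if the upper bound in \eqref{e:stable} holds with
$\Phi$ in place of $\psi$.

(iv) $\NDL(\Phi)$ holds if there is $\eps\in(0,1)$ such that
$p^{B(x_0,r)}(t,x,y)\ge c/V(x_0,R_t)$ whenever $x_0\in M$, $R_t\le\eps r$ and
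$x,y\in B(x_0,\eps R_t)$.
\end{definition}

Thus \eqref{e:intromain} is $\SHK(\Phi,\psi;m_\Phi)$. The condition
$\SHK(\Phi,\psi)$ of \cite{BKKL2} is the case $\fm=\Phi_1(d(x,y),t)$.

\subsection{Main results}

We begin with the upper bound. When $\alpha_1>1$ it implies the one in
\cite[Theorem 2.14]{BKKL2}, by Lemma \ref{l:radial}.

\begin{thm}\label{t:upper}
Assume $\VD$. If $\J_{\psi,\le}$, $\UHKD(\Phi)$ and $\E_\Phi$ hold, then there
is $\lambda\ge1$ such that
\begin{equation}\label{e:upper}
p(t,x,y)\le C\,\sG[\lambda^{-1}m^{(\lambda)}](t,x,y),\qquad t>0,\ x,y\in M_0.
\end{equation}
If $\RVD$ also holds, these three conditions together are equivalent to
\eqref{e:upper} and conservativeness.
\end{thm}

The next result requires no lower bound on the jumping kernel.

\begin{thm}\label{t:csj}
Assume $\VD$. Then $\J_{\Phi,\le}$, $\PI(\Phi)$ and $\CAP(\Phi)$ imply
$\CSJ(\Phi)$.
\end{thm}

Here is our main theorem.

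\begin{thm}\label{t:main}
Assume $\VD$ and $\RVD$, and let $\Phi\le\psi$ be any admissible functions. The
following are equivalent:
\begin{enumerate}
\item $\SHK(\Phi,\psi;m_\Phi)$.
\item $\J_\psi$, $\PI(\Phi)$ and $\CAP(\Phi)$.
\item $\J_\psi$, $\PI(\Phi)$ and $\CSJ(\Phi)$.
\item $\J_\psi$ and $\NDL(\Phi)$.
\item $\J_\psi$, $\PI(\Phi)$ and $\E_\Phi$.
\end{enumerate}
\end{thm}

By (2), the estimate in (1) passes to every form with the same domain and a
comparable jumping kernel.

\begin{corollary}\label{c:chain}
Assume $\VD$, $\RVD$ and $\Ch$. Then the conditions of Theorem \ref{t:main} are
equivalent to $\SHK(\Phi,\psi;\fm)$ with $\fm=\Phi_*(d(x,y),t)$. If
$\alpha_1>1$, one may also take $\fm=\Phi_1(d(x,y),t)$.
\end{corollary}

The last assertion recovers the sharp estimate of \cite[Theorem 2.17]{BKKL2}.
Next, let $\PHI(\Phi)$ be the parabolic Harnack inequality with scale function
$\Phi$, as defined in \cite[Definition 1.1]{CKW2}.

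\begin{corollary}\label{c:phi}
Assume $\VD$ and $\RVD$. Then $\PHI(\Phi)$ holds if and only if
$\J_{\Phi,\le}$, $\UJS$, $\PI(\Phi)$ and $\CAP(\Phi)$ hold.
\end{corollary}

We turn to spaces with a diffusion. Let $F$ be admissible with indices
$1<\gamma_1\le\gamma_2$. We say that $\Diff(F)$ holds if $L^2(M,\mu)$ carries a
conservative, strongly local, regular Dirichlet form whose heat kernel satisfies
\[
\frac{c\,\1_{\{F(d(x,y))\le t\}}}{V(x,F^{-1}(t))}\le q(t,x,y)\le
\frac{C\,e^{-cF_1(d(x,y),t)}}{V(x,F^{-1}(t))}.
\]
The assumption $\gamma_1>1$ is no restriction; see \cite{Mu20} and
\cite[Section 2.2]{BKKL2}. Following \cite{BKKL2}, put
\begin{equation}\label{e:Phi}
W(r)=\int_0^r\frac{dF(s)}{\psi(s)},\qquad \Phi(r)=\frac{F(r)}{W(r)}.
\end{equation}
By \cite{LM}, a regular form satisfying $\J_\psi$ can exist only if
$W(1)<\infty$. In that case $\Phi$ is admissible and $\Phi\le\psi$, by
\cite[Lemma 4.1]{BKKL2} and the lines preceding it.

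\begin{thm}\label{t:diff}
Assume $\VD$, $\RVD$ and $\Diff(F)$. Let $\psi$ be admissible with
$W(1)<\infty$, and define $\Phi$ by \eqref{e:Phi}. The following are equivalent:
\begin{enumerate}
\item $\J_\psi$ holds and $\sF=\{u\in L^2(M,\mu):\sE(u)<\infty\}$.
\item $\SHK(\Phi,\psi;m_\Phi)$.
\item $\SHK(\Phi,\psi;\fm)$ with $\fm=m_F\big(F(\Phi^{-1}(t)),x,y\big)$.
\end{enumerate}
If $\Ch$ holds, they are also equivalent to
\begin{enumerate}
\item[(4)] $\SHK(\Phi,\psi;\fm)$ with $\fm=F_1\big(d(x,y),F(\Phi^{-1}(t))\big)$.
\end{enumerate}
\end{thm}

\begin{remark}
The upper bound in (4) is the one in the condition $\mathrm{GHK}(\Phi,\psi)$ of
\cite[Theorem 2.19]{BKKL2}. The requirement on the domain in (1) is implicit in
the comparison argument of \cite[Theorem 4.6]{BKKL2}. It is not automatic: the
one-dimensional symmetric $\alpha$-stable form with $1\le\alpha<2$ has proper
regular subspaces \cite{QYZ}.
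\end{remark}

\section{Sharp HKE and stability on general metric measure spaces}\label{s:gen}

We assume $\VD$ throughout this section.

\subsection{Consequences of $\J_{\psi,\le}$, $\UHKD(\Phi)$ and $\E_\Phi$}

In this subsection we assume these three conditions and prove \eqref{e:upper}.

Let $\tau=\tau_{B(x,r)}$. The Markov property and $\E_\Phi$ give
$c\Phi(r)\le\bE^x\tau\le s+C\Phi(2r)\bP^x(\tau>s)$ for all $s>0$. Hence there are
$c_0,a\in(0,1)$ such that, for all $x\in M_0$ and $r>0$,
\begin{equation}\label{e:surv}
\bP^x\big(\tau_{B(x,r)}>c_0\Phi(r)\big)\ge c_0,\qquad
\bE^x\exp\big(-\tau_{B(x,r)}/\Phi(r)\big)\le e^{-8a}.
\end{equation}
For the rest of the subsection we fix this $a$, and put
\[
\lambda=a^{-1}\sup_{s>0}\Phi(2s)/\Phi(s).
\]

For $\rho\in(0,\infty]$, let
\[
T_\rho=\zeta\wedge\inf\{0<s<\zeta:\ d(X_{s-},X_s)>\rho\},\qquad
P^\rho_t(x,dz)=\bP^x(X_t\in dz,\ t<T_\rho).
\]
By the Markov property $(P^\rho_t)$ is a semigroup, and $(P^\infty_t)$ is the
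semigroup of $X$. Each $P_t^\rho$ is $\mu$-symmetric. Indeed, on $\{t<\zeta\}$
the size of the largest jump in $(0,t]$ equals
$\lim_n\max_{k\le n}d(X_{(k-1)t/n},X_{kt/n})$. Under
$\int\bP^x(\,\cdot\,;t<\zeta)\,\mu(dx)$, the law of $(X_{kt/n})_{0\le k\le n}$ is
invariant under reversal of the order.

\begin{lemma}\label{l:moment}
For $x\in M_0$ and $s,\rho\in(0,\infty)$,
\[
\int_Me^{4aN_{2\rho}(x,z)}P^\rho_s(x,dz)\le Ce^{s/\Phi(\rho)}.
\]
\end{lemma}

\begin{proof}
Let $\sigma_0=0$, and let $\sigma_{k+1}$ be the first exit time from
$B(X_{\sigma_k},\rho)$ after $\sigma_k$. By \eqref{e:surv} and the strong Markov
property,
\[
\bP^x(\sigma_k\le s<\zeta)\le
e^{s/\Phi(\rho)}\,\bE^x\big[e^{-\sigma_k/\Phi(\rho)};\sigma_k<\zeta\big]
\le e^{s/\Phi(\rho)-8ak}.
\]
On $\{\sigma_k\le s<\sigma_{k+1},\ s<T_\rho\}$, consecutive points of
$X_{\sigma_0},\dots,X_{\sigma_k},X_s$ are at distance at most $2\rho$. So
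$N_{2\rho}(x,X_s)\le k+1$ there, and the integral is at most
$e^{s/\Phi(\rho)}\sum_{k\ge0}e^{4a(k+1)-8ak}$.
\end{proof}

For each $x\in M_0$, choose a density $p^\rho(t,x,\cdot)\le p(t,x,\cdot)$ of
$P^\rho_t(x,\cdot)$. For $x,y\in M_0$ and $0<\rho<\rho'\le\infty$, define
\begin{align*}
Q_\rho(t,x,y)&=\int_Mp^\rho(t/2,x,z)\,p^\rho(t/2,y,z)\,\mu(dz),\\
I_{\rho,\rho'}(t,x,y)&=2\int_0^t\!ds\iint\1_{\{\rho<d(z,w)\le\rho'\}}J(z,w)\,
P^\rho_s(x,dz)\,P^{\rho'}_{t-s}(y,dw).
\end{align*}

\begin{lemma}\label{l:decomp}
The function $Q_\rho(t,x,\cdot)$ is a density of $P^\rho_t(x,\cdot)$, and
$I_{\rho,\rho'}(t,x,\cdot)$ is a density of
$P^{\rho'}_t(x,\cdot)-P^\rho_t(x,\cdot)$.
\end{lemma}

\begin{proof}
The first claim follows from the semigroup property and the symmetry of
$P^\rho_{t/2}$. For the second, let $f\ge0$ be bounded. On
$\{T_\rho\le t<T_{\rho'}\}$ the process makes a jump of size in $(\rho,\rho']$ at
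time $T_\rho$. With our normalization of $\sE$, the L\'evy system of $X$ has
intensity $2J(z,w)\mu(dw)$. Together with the strong Markov property at
$T_\rho$, this gives
\[
P^{\rho'}_tf(x)-P^\rho_tf(x)=2\int_0^t\!ds\int P^\rho_s(x,dz)
\int\1_{\{\rho<d(z,w)\le\rho'\}}J(z,w)\,P^{\rho'}_{t-s}f(w)\,\mu(dw).
\]
Now use the symmetry of $P^{\rho'}_{t-s}$ in the innermost integral.
\end{proof}

\begin{lemma}\label{l:pieces}
Let $x,y\in M_0$, $t,\rho\in(0,\infty)$ and $N=N_{2\rho}(x,y)$. Then
\begin{align}
I_{\rho,\infty}(t,x,y)&\le\frac{Ct}{V(x,\rho)\psi(\rho)}\,e^{t/\Phi(\rho)},
\label{e:p1}\\
I_{\rho/2,\rho}(t,x,y)&\le\frac{Ct}{V(x,\rho)\psi(\rho)}\,e^{t/\Phi(\rho)-3aN},
\label{e:p2}\\
Q_\rho(t,x,y)&\le\frac C{V(x,R_t)}\,e^{(t/\Phi(\rho)-3aN)/2}
\qquad\text{if }\Phi(\rho)\le\lambda t.\label{e:p3}
\end{align}
\end{lemma}

\begin{proof}
Write $N(\cdot,\cdot)=N_{2\rho}(\cdot,\cdot)$. By $\J_{\psi,\le}$, \eqref{e:vd}
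and $d\le2\rho N(\cdot,\cdot)$,
\begin{equation}\label{e:Jz}
J(z,w)\le\frac C{V(z,\rho)\psi(\rho)}\le
\frac{Ce^{aN(x,z)}}{V(x,\rho)\psi(\rho)}\qquad\text{if }d(z,w)>\rho/2.
\end{equation}
This and Lemma \ref{l:moment} give \eqref{e:p1}.

By Lemma \ref{l:moment}, $P^\rho_s(x,\cdot)$ is carried by
$\{N(x,\cdot)<\infty\}$, and the same is true for $y$. So the left sides of
\eqref{e:p2} and \eqref{e:p3} vanish if $N=\infty$. Assume $N<\infty$.

If $d(z,w)\le\rho$, then $N\le N(x,z)+1+N(y,w)$, and therefore
\[
e^{aN(x,z)}\le Ce^{-3aN}e^{4aN(x,z)}e^{4aN(y,w)}.
\]
Insert this in \eqref{e:Jz}, use $P^{\rho/2}_s\le P^\rho_s$, and apply Lemma
\ref{l:moment} in both $z$ and $w$. This proves \eqref{e:p2}.

By $\UHKD(\Phi)$, \eqref{e:vd} and $p(s,z,w)^2\le p(s,z,z)p(s,w,w)$,
\begin{equation}\label{e:diag}
p(s,z,w)\le\frac C{V(x,R_t)}\Big(1+\frac{d(x,z)+d(x,w)}{R_t}\Big)^{d_2},
\qquad t/2\le s\le t.
\end{equation}
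Let $n(z)=N(x,z)\vee N(y,z)$, so that $n(z)\ge N/2$. If
$\Phi(\rho)\le\lambda t$, then
$d(x,z)+d(x,y)\le6\rho\,n(z)\le CR_t\,n(z)$. Hence both $p(t/2,x,z)$ and
$p(t/2,y,z)$ are at most
\[
\frac{Ce^{an(z)}}{V(x,R_t)}\le\frac{Ce^{-3aN/2}}{V(x,R_t)}\,e^{4an(z)}.
\]
In the integral defining $Q_\rho$, apply this bound to the second factor where
$n(z)=N(x,z)$, and to the first factor elsewhere. Lemma \ref{l:moment} then gives
\eqref{e:p3}.
\end{proof}

\begin{prop}\label{p:upper}
The estimate \eqref{e:upper} holds.
\end{prop}

\begin{proof}
Fix $t>0$ and $x\in M_0$. By Lemma \ref{l:decomp}, for a.e.\ $y$ the identity
\begin{equation}\label{e:sum}
p(t,x,y)=I_{\rho_0,\infty}(t,x,y)+\sum_{k=0}^{n-1}I_{\rho_k/2,\rho_k}(t,x,y)
+Q_{\rho_n}(t,x,y),\qquad\rho_k=2^{-k}\rho_0,
\end{equation}
holds simultaneously for all $n\ge0$ and all $\rho_0\in\{2^i:i\in\mathbb Z\}$.
Fix such a $y\in M_0$ and put $r=d(x,y)$. If $\Phi(r)\le\lambda t$, then
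$m^{(\lambda)}(t,x,y)=1$, and \eqref{e:upper} follows from \eqref{e:diag}.

Suppose $\Phi(r)>\lambda t$, and choose $\rho_0\in[r,2r)$. Call $\rho$
\emph{good} if
\[
t/\Phi(\rho)\le aN_{2\rho}(x,y).
\]
Since $t/\Phi(\rho_0)<1/\lambda\le a$, the number $\rho_0$ is good. Let
$K\le\infty$ be the supremum of those $k$ for which $\rho_0,\dots,\rho_k$ are
all good. Note that $2N_{2\rho_k}(x,y)\ge r/\rho_k\ge2^{k-1}$. By \eqref{e:p1}
and \eqref{e:p2}, for every finite $n\le K$ the $I$-terms in \eqref{e:sum} add
up to at most
\[
Cj(t,x,y)\Big(1+\sum_{k\ge0}2^{k(d_2+\beta_2)}e^{-a2^{k-1}}\Big)\le Cj(t,x,y).
\]
If $\rho$ is good and $\Phi(\rho)\le\lambda t$, then \eqref{e:p3} gives
\begin{equation}\label{e:Qgood}
Q_\rho(t,x,y)\le CV(x,R_t)^{-1}e^{-aN_{2\rho}(x,y)}.
\end{equation}
If $K=\infty$, the last term of \eqref{e:sum} therefore tends to $0$ as
$n\to\infty$.

If $K<\infty$, take $n=K$ and $\rho=\rho_K$. Since $\rho/2$ is not good and
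$\rho$ is good,
\[
1\le N_\rho(x,y)<\frac t{a\Phi(\rho/2)}\le\frac{\lambda t}{\Phi(\rho)}
\le\lambda aN_{2\rho}(x,y).
\]
In particular $\Phi(\rho)\le\lambda t/N_\rho(x,y)\le\lambda t$. It follows that
$m^{(\lambda)}(t,x,y)\le N_\rho(x,y)\le\lambda aN_{2\rho}(x,y)$, and that
\eqref{e:Qgood} applies. In both cases,
\[
p(t,x,y)\le Cj(t,x,y)+CV(x,R_t)^{-1}e^{-m^{(\lambda)}(t,x,y)/\lambda}.
\]
Since $r\ge R_t$, we have $j(t,x,y)\le1/V(x,R_t)$. Thus \eqref{e:upper} holds
for a.e.\ $y$.

Let $G(t,x,y)$ be the right side of \eqref{e:upper}. It is bounded and upper
semicontinuous in $y$, and $G(s,x,y)\le CG(t,x,y)$ for $t/2\le s\le t$. For any
$y\in M_0$ and $0<u<t/2$, the law of $X_u$ under $\bP^y$ has a density, so
\[
p(t,x,y)=\bE^yp(t-u,x,X_u)\le C\,\bE^yG(t,x,X_u).
\]
Letting $u\downarrow0$ gives \eqref{e:upper} at $y$.
\end{proof}

\subsection{Consequences of $\PI(\Phi)$ and $\CAP(\Phi)$}\label{s:blend}

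In this subsection we assume $\J_{\Phi,\le}$, $\PI(\Phi)$ and $\CAP(\Phi)$, and
prove Theorem \ref{t:csj}. We use \eqref{e:tail} with $\Phi$ in place of $\psi$.
Since $J$ has a density, we may take Borel versions of cutoff functions that
satisfy their defining inequalities everywhere.

Put $\theta=1/(70\kappa)$. Let $\ell:M\to[0,\infty)$ be bounded and
$\theta$-Lipschitz, and let $\Omega=\{\ell>0\}$. Choose a maximal disjoint family
of balls $B(x_i,\ell_i/3)$, where $x_i\in\Omega$ and $\ell_i=\ell(x_i)$. Put
$B_i=B(x_i,\ell_i)$, and write $k\sim i$ if $2B_k\cap3B_i\ne\emptyset$. This
family has the following properties.
\begin{itemize}
\item The balls $B_i$ cover $\Omega$. Indeed, for $x\in\Omega$ maximality gives
an $i$ with $3d(x,x_i)<\ell(x)+\ell_i\le2\ell_i+\theta d(x,x_i)$.
\item On $7\kappa B_i$ we have $|\ell-\ell_i|\le\ell_i/10$. So the balls
$7\kappa B_i$ lie in $\Omega$, and by $\VD$ they have bounded overlap.
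\item If $k\sim i$, then $9/11\le\ell_k/\ell_i\le11/9$, $B_k\subset7B_i$ and
$x_i\in7B_k$. So the number of $k\sim i$ is bounded, and each compact subset of
$\Omega$ meets only finitely many $2B_k$.
\end{itemize}
Let $\vp_i$ be a cutoff function for $B_i\subset2B_i$ given by $\CAP(\Phi)$. For
real numbers $(u_i)$, define
\begin{equation}\label{e:h}
h=\frac{\sum_iu_i\vp_i}{\sum_i\vp_i}\quad\text{on }\Omega,\qquad
\omega_i=\max_{k\sim i}|u_k-u_i|.
\end{equation}
The constants in the next two lemmas do not depend on $\ell$.

\begin{lemma}\label{l:glue}
On each compact subset of $\Omega$, the function $h$ agrees with a member of
$\sF_b$. Moreover, $|h-u_i|\le\omega_i$ on $3B_i$, and
\begin{equation}\label{e:glue}
\int_{B_i}\int_{B(x,\ell(x))}(h(x)-h(y))^2J(x,y)\,\mu(dy)\mu(dx)
\le\frac{C\omega_i^2\,\mu(B_i)}{\Phi(\ell_i)}.
\end{equation}
\end{lemma}

\begin{proof}
On a compact subset of $\Omega$ we have
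$h=\sum_{k\in S}u_k\vp_k/(1\vee\sum_{k\in S}\vp_k)$ for a finite set $S$. This is
a Lipschitz function of $(\vp_k)_{k\in S}\in[0,1]^S$ that vanishes at $0$, so it
belongs to $\sF_b$. On $3B_i$, the value of $h$ is a convex combination of the
$u_k$ with $k\sim i$. This gives the second claim.

If $x\in B_i$ and $d(x,y)<\ell(x)$, then $y\in3B_i$. Since
$\sum_k(u_k-h(y))\vp_k(y)=0$,
\[
(h(x)-h(y))\sum_k\vp_k(x)=\sum_{k\sim i}(u_k-h(y))(\vp_k(x)-\vp_k(y)).
\]
As $\sum_k\vp_k(x)\ge1$, we get
$|h(x)-h(y)|\le2\omega_i\sum_{k\sim i}|\vp_k(x)-\vp_k(y)|$. Now \eqref{e:glue}
follows from $\CAP(\Phi)$.
\end{proof}

\begin{lemma}\label{l:split}
Let $f\in C_c(M)$ satisfy \eqref{e:PI} on every ball. Take $u_i=f_{B_i}$ in
\eqref{e:h}. Let $g=f-h$ on $\Omega$ and $g=0$ elsewhere. Then
$\sE(g)\le C\sE_\Omega(f)$, and for $x\in\Omega$,
\begin{equation}\label{e:gh}
|g(x)|\le\sup_{d(x,z)\le4\ell(x)}|f(x)-f(z)|,\qquad
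h(x)^2\le\frac C{V(x,\ell(x))}\int_\Omega f^2d\mu.
\end{equation}
\end{lemma}

\begin{proof}
The number $h(x)$ is a convex combination of the averages $f_{B_k}$ with
$x\in2B_k$. These balls lie in $\Omega\cap B(x,4\ell(x))$ and have measure
comparable to $V(x,\ell(x))$. This proves \eqref{e:gh}.

Let $e_i=\sE_{7\kappa B_i}(f)$. By bounded overlap,
$\sum_ie_i\le C\sE_\Omega(f)$. The inequality \eqref{e:PI} on $7B_i$ gives
\begin{equation}\label{e:omega}
\omega_i^2\mu(B_i)+\int_{B_i}(f-u_i)^2d\mu\le C\Phi(\ell_i)e_i.
\end{equation}
Since $|g|\le|f-u_i|+\omega_i$ on $B_i$, we obtain the Hardy-type inequality
\begin{equation}\label{e:hardy}
\int_\Omega\frac{g^2}{\Phi(\ell)}\,d\mu\le C\sum_ie_i\le C\sE_\Omega(f).
\end{equation}

We split the integral $\sE(g)$ into two parts. If
$d(x,y)<\ell(x)\vee\ell(y)$, both points lie in $\Omega$. By symmetry,
\eqref{e:glue} and \eqref{e:omega}, these pairs contribute at most
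$2\sE_\Omega(f)+C\sum_ie_i$. For the other pairs we use
$(g(x)-g(y))^2\le2g(x)^2+2g(y)^2$. By \eqref{e:tail} and \eqref{e:hardy}, they
contribute at most
\[
4\int_\Omega g(x)^2\int_{B(x,\ell(x))^c}J(x,y)\,\mu(dy)\mu(dx)
\le C\sE_\Omega(f).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:ball}
For $z\in M$ and $r>0$, there is a cutoff function $\vp$ for
$B(z,r)\subset B(z,2r)$ such that, for all $f\in\sF$,
\begin{equation}\label{e:ball}
\int_{B(z,3r)}f^2\,\Gamma(\vp)\,d\mu\le
C\sE_{B(z,4r)}(f)+\frac C{\Phi(r)}\int_{B(z,4r)}f^2d\mu.
\end{equation}
\end{lemma}

\begin{proof}
The cutoff functions for this pair form a closed convex subset of $\sF$ that is
bounded in $L^2$. By weak compactness, one of them, $\vp$, has least energy. By
$\CAP(\Phi)$ we have $\sE(\vp)\le CV(z,r)/\Phi(r)$. Put
\begin{align*}
\Omega_1&=B(z,2r),&D_1&=B(z,3r/2),\\
\Omega_2&=\{x:r<d(z,x)<4r\},&D_2&=B(z,3r)\setminus D_1.
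\end{align*}

We claim that, if $v\in\sF_b$ vanishes outside $\Omega_1$ or outside $\Omega_2$,
then
\begin{equation}\label{e:cacc}
\int_Mv^2\,\Gamma(\vp)\,d\mu\le4\sE(v).
\end{equation}
In the first case put $w=1-\vp$. Then $\vp+sv^2w$ is a competitor for small
$s>0$. In the second case put $w=\vp$. Then $\vp-sv^2w$ is a competitor for small
$s>0$. In both cases minimality gives
\begin{align*}
0&\ge\iint(w(x)-w(y))\big(v(x)^2w(x)-v(y)^2w(y)\big)J(dx,dy)\\
&=\sE(vw)-\iint w(x)w(y)(v(x)-v(y))^2J(dx,dy).
\end{align*}
So $\sE(vw)\le\sE(v)$. The claim now follows from $\Gamma(w)=\Gamma(\vp)$ and
\[
v(x)(w(x)-w(y))=\big((vw)(x)-(vw)(y)\big)-w(y)(v(x)-v(y)).
\]

By regularity and Fatou's lemma, it suffices to prove \eqref{e:ball} for
$f\in\sF\cap C_c(M)$. Fix $k\in\{1,2\}$ with $D_k\neq\emptyset$, and apply Lemma
\ref{l:split} with $\ell=\theta\,d(\cdot,\Omega_k^c)$. For $\delta>0$, let
$v_\delta=(|g|-\delta)^+$. By \eqref{e:gh} and the uniform continuity of $f$, the
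set $\{|g|>\delta\}$ lies in a compact set $\{\ell\ge\delta'\}\subset\Omega_k$.
Take $\chi\in\sF\cap C_c(\Omega_k)$ with $0\le\chi\le1$ and $\chi=1$ on this
compact set. Then $\chi g\in\sF_b$ by Lemma \ref{l:glue}, and so
$v_\delta=(|\chi g|-\delta)^+\in\sF_b$.

Apply \eqref{e:cacc} to $v_\delta$, use $\sE(v_\delta)\le\sE(g)$, and let
$\delta\downarrow0$. This gives
$\int g^2\,\Gamma(\vp)\,d\mu\le C\sE_{\Omega_k}(f)$. On $D_k$ we have
$\ell\ge\theta r/2$, so \eqref{e:gh} yields
\[
\int_{D_k}h^2\,\Gamma(\vp)\,d\mu\le\frac{C\sE(\vp)}{V(z,r)}\int_{\Omega_k}f^2d\mu
\le\frac C{\Phi(r)}\int_{\Omega_k}f^2d\mu.
\]
Since $f^2\le2g^2+2h^2$ on $D_k$, summing over $k$ proves \eqref{e:ball}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:csj}]
Let $x_0\in M$, $0<r\le R$ and $s=r/16$. Take a maximal $s$-separated subset
$\{z_k\}$ of $B'=B(x_0,R+r/2)$. Let $\xi_k$ be the cutoff function of Lemma
\ref{l:ball} for $B(z_k,s)\subset B(z_k,2s)$. There are finitely many $z_k$, so
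$\vp=\max_k\xi_k$ is a cutoff function for $B'\subset B(x_0,R+r)$.

Suppose that $d(x,y)<s$ and $\vp(x)\ne\vp(y)$. Then $d(x_0,x)>R+r/2-s$. We have
$(\vp(x)-\vp(y))^2\le\sum_k(\xi_k(x)-\xi_k(y))^2$, and only those $k$ with
$x\in B(z_k,3s)$ contribute. For such $k$, the ball $B(z_k,4s)$ lies in
$U=B(x_0,R+r)\setminus B(x_0,R)$. Using \eqref{e:tail} for $d(x,y)\ge s$, we
conclude that
\[
\Gamma(\vp)\le\frac C{\Phi(r)}
+\sum_{k:\,B(z_k,4s)\subset U}\1_{B(z_k,3s)}\,\Gamma(\xi_k).
\]
The balls $B(z_k,4s)$ have bounded overlap. Hence \eqref{e:ball} gives
\[
\int_{B(x_0,R+2r)}f^2\,\Gamma(\vp)\,d\mu\le
C\sE_U(f)+\frac C{\Phi(r)}\int_{B(x_0,R+2r)}f^2d\mu,\qquad f\in\sF.
\]
This implies $\CSJ(\Phi)$ with $C_0=1$.
\end{proof}

\subsection{Basic properties of $m_\Phi$}

The following lemma is a non-local form of \cite[Theorem 1.6]{Mu20}, and uses the
same kind of test function. The extra hypothesis says that jumps longer than
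$\eps$ are rare during the time $\Phi(r)$.

\begin{lemma}\label{l:chain}
Assume $\J_{\psi,\le}$, $\PI(\Phi)$ and $\CAP(\Phi)$. There is $C_*\ge1$ such
that, if $0<\eps\le r$, $d(x,y)\le r$ and $\psi(\eps)\ge C_*\Phi(r)$, then
\[
N_\eps(x,y)^2\le C_*\,\Phi(r)/\Phi(\eps).
\]
\end{lemma}

\begin{proof}
Let $n\in\N$ with $n\le N_\eps(x,y)$. Define $h$ by \eqref{e:h}, with the
constant function $\ell=\eps/5$ and with $u_i=n\wedge N_\eps(x,x_i)$. If
$k\sim i$, then $d(x_i,x_k)<\eps$, so $\omega_i\le1$. Also $0\le h\le n$
everywhere, $h\le1$ on $B(x,\ell)$, and $h\ge n-1$ on $B(y,\ell)$. By
\eqref{e:glue} and \eqref{e:tail},
\[
\int_{B_i}\Gamma(h)\,d\mu\le C\Theta\,\mu(B_i),\qquad\text{where }
\Theta=\frac1{\Phi(\eps)}+\frac{n^2}{\psi(\eps)}.
\]

Let $B$ be a ball of radius $s\ge\ell$. Summing over the $B_i$ that meet
$\kappa B$ gives $\sE_{\kappa B}(h)\le C\Theta\mu(B)$. By Lemma \ref{l:glue} we
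may apply \eqref{e:PI} to $h$, and so
\[
\frac1{\mu(B)}\int_B(h-h_B)^2d\mu\le C\Phi(s)\Theta.
\]
Choose $k\in\N$ with $r\le2^k\ell<2r$. Compare the averages of $h$ successively
over $B(x,2^i\ell)$, $0\le i\le k$, and likewise around $y$. The last ball of
each sequence lies in $B(x,2^{k+1}\ell)$. By $\VD$ and the lower scaling of
$\Phi$,
\[
n-2\le h_{B(y,\ell)}-h_{B(x,\ell)}
\le C\sum_{i=0}^{k+1}\big(\Phi(2^i\ell)\Theta\big)^{1/2}
\le C\big(\Phi(r)\Theta\big)^{1/2}.
\]
Hence $n^2\le C_1\Phi(r)/\Phi(\eps)+C_1n^2\Phi(r)/\psi(\eps)$ for some
$C_1\ge1$. With $C_*=2C_1$, the last term is at most $n^2/2$. Since
$n\le N_\eps(x,y)$ was arbitrary, the lemma follows.
\end{proof}

When the extra hypothesis fails, the next lemma lets us discard the exponential
term.

\begin{lemma}\label{l:dom}
Let $K\ge1$ and $a>0$. Suppose that $n\ge1$, $t,\eps>0$ and $x,y\in M$ satisfy
\[
d(x,y)\le KnR_t,\qquad R_t\le Kn^K\eps,\qquad\psi(\eps)\le Kt.
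\]
Then $e^{-an}/V(x,R_t)\le Cj(t,x,y)$, where $C$ may depend on $K$ and $a$.
\end{lemma}

\begin{proof}
We have $V(x,d(x,y))\le Cn^{d_2}V(x,R_t)$ and
$\psi(d(x,y))\le\psi(K^2n^{K+1}\eps)\le Cn^{(K+1)\beta_2}t$. The function
$n^{d_2+(K+1)\beta_2}e^{-an}$ is bounded.
\end{proof}

\begin{prop}\label{p:time}
Assume $\J_{\psi,\le}$, $\PI(\Phi)$ and $\CAP(\Phi)$, and let
$0<\lambda'\le\lambda$. There is $k\in\N$ such that, for every $a>0$,
\[
\sG[ka\,m^{(\lambda)}]\le C\,\sG[a\,m^{(\lambda')}],
\]
where $C$ may depend on $a$, $\lambda$ and $\lambda'$.
\end{prop}

\begin{proof}
Take an integer $k\ge C_*\lambda/\lambda'$. We may assume that
$n=m^{(\lambda)}(t,x,y)$ is finite. Put
\[
r=\Phi^{-1}(\lambda t/n),\qquad\eps=\Phi^{-1}\big(\lambda't/(kn)\big)\le r.
\]
Then $x$ and $y$ are joined in $n$ steps of length at most $r$.

Suppose that $\psi(\eps)\ge C_*\Phi(r)$. By Lemma \ref{l:chain}, each step can be
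replaced by at most $(C_*k\lambda/\lambda')^{1/2}\le k$ steps of length at most
$\eps$. So $m^{(\lambda')}(t,x,y)\le kn$, and the claim follows. This is the
refinement argument for diffusions; compare \cite[Proposition 3.5]{Cha}.

Otherwise $\psi(\eps)\le C_*\lambda t$. We also have $d(x,y)\le nr\le CnR_t$ and
$R_t\le Cn^{1/\alpha_1}\eps$. Lemma \ref{l:dom} gives
$e^{-kan}/V(x,R_t)\le Cj(t,x,y)$, and the claim follows again.
\end{proof}

\subsection{Proofs of Theorems \ref{t:upper} and \ref{t:main}}

We use two results of Chen, Kumagai and Wang. Neither restricts the indices of
$\Phi$.

\begin{thm}[{\cite[Theorem 1.15]{CKW1}, \cite[Theorem 1.20]{CKW2}}]\label{t:ckw}
Assume $\VD$ and $\RVD$.

{\rm(i)} $\UHK(\Phi)$ and conservativeness together are equivalent to
$\UHKD(\Phi)$, $\J_{\Phi,\le}$ and $\E_\Phi$.

{\rm(ii)} We have
\[
\PHI(\Phi)\iff\NDL(\Phi)+\UJS\iff\PI(\Phi)+\J_{\Phi,\le}+\CSJ(\Phi)+\UJS,
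\]
and these conditions imply $\UHK(\Phi)$ and $\E_\Phi$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:upper}]
The first assertion is Proposition \ref{p:upper}. Under $\RVD$, conservativeness
follows from Theorem \ref{t:ckw}(i). Conversely, \eqref{e:upper} implies
$\UHK(\Phi)$ and $\J_{\psi,\le}$, by \eqref{e:mbasic} and Lemma
\ref{l:converse}(i). Theorem \ref{t:ckw}(i) then gives the other two conditions.
\end{proof}

The next two lemmas are standard; compare \cite[Propositions 3.12 and
3.14]{BKKL2} for the second. We include proofs to show that no assumption on
indices or chains is involved.

\begin{lemma}\label{l:Ecap}
$\E_\Phi$ implies $\CAP(\Phi)$.
\end{lemma}

\begin{proof}
Let $B=B(x,2r)$ and $u(z)=\1_B(z)\,\bE^z\tau_B$. Then $u\le C\Phi(r)$ a.e., and
$u\ge c\Phi(r)$ a.e.\ on $B(x,r)$. As the bounded Green potential of $\1_B$ in
$B$, the function $u$ belongs to $\sF$, and
$\sE(u,u)=\int_Bu\,d\mu\le C\Phi(r)V(x,r)$. Take $\vp=1\wedge(u/(c\Phi(r)))$.
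\end{proof}

\begin{lemma}\label{l:lower}
Assume $\J_\psi$, $\NDL(\Phi)$ and $\E_\Phi$. There are $a>0$ and
$\lambda'\in(0,1]$ such that $p\ge c\,\sG[a\,m^{(\lambda')}]$.
\end{lemma}

\begin{proof}
By $\NDL(\Phi)$, there is $\eta\in(0,1)$ such that
\begin{equation}\label{e:NL}
p(t,x,y)\ge c/V(x,R_t)\qquad\text{if }d(x,y)\le\eta R_t.
\end{equation}
Suppose $d(x,y)>\eta R_t$. Let $s=\eta R_{t/2}/3$ and $\tau=\tau_{B(x,s)}$. By
the strong Markov property, \eqref{e:NL}, the L\'evy system and $\J_\psi$,
\begin{align*}
p(t,x,y)&\ge\bE^x\big[p(t-\tau,X_\tau,y);\ \tau\le t/2,\ X_\tau\in B(y,s)\big]\\
&\ge\frac c{V(y,R_t)}\cdot
\frac{V(y,s)\,\bE^x[\tau\wedge(t/2)]}{V(x,d(x,y))\psi(d(x,y))}\ge c\,j(t,x,y).
\end{align*}
The last step uses $\VD$ and \eqref{e:surv}. Hence
$p(t,x,y)\ge c\,(V(x,R_t)^{-1}\wedge j(t,x,y))$ in all cases.

Choose $\lambda'\in(0,1]$ such that $R_{\lambda'u}\le\eta R_u/3$ for all $u>0$.
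Suppose that $n=m^{(\lambda')}(t,x,y)$ is finite, and now put
$s=\eta R_{t/n}/3$. There are points $x=x_0,\dots,x_n=y$ with
$d(x_{i-1},x_i)\le s$. For $z_i\in B(x_i,s)\cap M_0$, \eqref{e:NL} and $\VD$ give
\[
p(t/n,x,z_1)\ge\frac{c_1}{V(x,R_t)},\qquad
p(t/n,z_i,z_{i+1})\ge\frac{c_1}{V(x_i,s)}
\]
with some $c_1\in(0,1)$. Take $z_n=y$, and integrate over $z_1,\dots,z_{n-1}$ in
the Chapman--Kolmogorov equation. We get $p(t,x,y)\ge c_1^n/V(x,R_t)$. The two
lower bounds prove the lemma with $a=-\log c_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Recall that $\J_\psi$ implies $\J_{\Phi,\le}$ and $\UJS$. Theorem \ref{t:csj}
gives (2)$\Rightarrow$(3). Theorem \ref{t:ckw}(ii) gives
(3)$\Rightarrow$(4)$\Rightarrow$(5), and Lemma \ref{l:Ecap} gives
(5)$\Rightarrow$(2). By \eqref{e:mbasic} and Lemma \ref{l:converse}(ii), we have
(1)$\Rightarrow$(4).

Now assume (2)--(5). Then $\UHKD(\Phi)$ holds by Theorem \ref{t:ckw}(ii). Lemma
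\ref{l:lower} and Theorem \ref{t:upper} give
\[
c\,\sG[a\,m^{(\lambda')}]\le p\le C\,\sG[\lambda^{-1}m^{(\lambda)}],
\qquad\lambda'\le1\le\lambda.
\]
Apply Proposition \ref{p:time} to the pairs $\lambda'\le1$ and $1\le\lambda$. We
obtain $k',k\in\N$ with
\[
\sG[k'a\,m_\Phi]\le C\,\sG[a\,m^{(\lambda')}],\qquad
\sG[\lambda^{-1}m^{(\lambda)}]\le C\,\sG[(k\lambda)^{-1}m_\Phi].
\]
This proves (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:chain}]
Let $\fm=\Phi_*(d(x,y),t)$ and $\lambda=\sup_s\Phi(As)/\Phi(s)$. By $\Ch$ and
\eqref{e:mbasic}, we have $m^{(\lambda)}\le\fm\le m_\Phi$. Hence
$\SHK(\Phi,\psi;m_\Phi)$ and Proposition \ref{p:time} give
$\SHK(\Phi,\psi;\fm)$. Conversely, $\SHK(\Phi,\psi;\fm)$ implies Theorem
\ref{t:main}(4), by Lemma \ref{l:converse}(ii). The last assertion follows from
Lemma \ref{l:radial}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:phi}]
Combine Theorem \ref{t:ckw}(ii) with Theorem \ref{t:csj} and Lemma \ref{l:Ecap}.
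\end{proof}

\section{Sharp HKE on spaces carrying a sub-Gaussian diffusion}\label{s:diff}

In this section the hypotheses of Theorem \ref{t:diff} are in force. Put
\[
\widetilde m(t,x,y)=m_F(F(R_t),x,y).
\]
The next lemma shows that $\widetilde m$ and $m_\Phi$ can be compared wherever
the exponential term matters.

\begin{lemma}\label{l:FPhi}
We have $\widetilde m\le m_\Phi$. For each $a>0$ there is $C$ such that
$\sG[a\widetilde m]\le C\,\sG[a\,m^{(2)}]$.
\end{lemma}

\begin{proof}
Let $T=F(R_t)=tW(R_t)$. If $n\ge1$ and $\Phi(s)\le t/n$, then $s\le R_t$ and
$F(s)=\Phi(s)W(s)\le T/n$. This proves $\widetilde m\le m_\Phi$.

Suppose that $n=\widetilde m(t,x,y)$ is finite, and let
$\eps=F^{-1}(T/n)\le R_t$. If $W(R_t)\le2W(\eps)$, then
$\Phi(\eps)=T/(nW(\eps))\le2t/n$, and so $m^{(2)}(t,x,y)\le n$. Otherwise
\[
\frac{W(R_t)}2\le\int_\eps^{R_t}\frac{dF(s)}{\psi(s)}\le\frac T{\psi(\eps)},
\]
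that is, $\psi(\eps)\le2t$. Since $d(x,y)\le nR_t$ and
$R_t\le Cn^{1/\gamma_1}\eps$, Lemma \ref{l:dom} gives
$e^{-an}/V(x,R_t)\le Cj(t,x,y)$. The second claim follows in both cases.
\end{proof}

Let $Y$ be the diffusion subordinated by the driftless subordinator with L\'evy
measure $\nu(ds)=ds/(s\psi(F^{-1}(s)))$. By \cite[Lemma 4.2 and Theorem
4.6]{BKKL2}, the Dirichlet form $(\sE^Y,\sF^Y)$ satisfies $\J_\psi$, $\PI(\Phi)$
and $\E_\Phi$. By Lemma \ref{l:Ecap} it also satisfies $\CAP(\Phi)$. The spectral
theorem and the conservativeness of the diffusion give
\[
\sE^Y(u,u)=\frac12\iint(u(x)-u(y))^2\int_0^\infty q(s,x,y)\,\nu(ds)\,
\mu(dx)\mu(dy),
\]
and $\sF^Y$ consists of all $u\in L^2$ for which this is finite. Every core of
the diffusion form is a core of $\sE^Y$, so $\sE^Y$ is regular.

Consequently, if $\J_\psi$ holds for $\sE$, then
$\widehat\sF=\{u\in L^2:\sE(u)<\infty\}$ equals $\sF^Y$. Moreover,
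$(\sE,\widehat\sF)$ is a regular Dirichlet form satisfying $\PI(\Phi)$ and
$\CAP(\Phi)$.

\begin{proof}[Proof of Theorem \ref{t:diff}]
The preceding paragraph and Theorem \ref{t:main} give (1)$\Rightarrow$(2).

Assume (2). By Theorem \ref{t:main}, $(\sE,\sF)$ satisfies $\J_\psi$ and
$\CAP(\Phi)$. We identify its domain by approximation, as in
\cite[Section 2.1]{Mu26}. Let $f\in\widehat\sF\cap C_c(M)$. It satisfies
\eqref{e:PI}, with the constants of $(\sE,\widehat\sF)$. Apply Lemma
\ref{l:split} with $\ell\equiv\eps\le1$ and with cutoff functions from $\sF$. The
resulting functions $h_\eps$ vanish outside a fixed compact set, so they belong
to $\sF$ by Lemma \ref{l:glue}. They converge uniformly to $f$ as
$\eps\downarrow0$, and $\sE(h_\eps)\le C\sE(f)$. Hence $f\in\sF$. Such $f$ are
dense in $\widehat\sF$, and (1) follows.

Still assuming (2), the upper bound in (3) follows from
$\widetilde m\le m_\Phi$. By Lemma \ref{l:FPhi} and Proposition \ref{p:time},
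there is $k$ such that
\[
\sG[ka_L\widetilde m]\le C\,\sG[ka_Lm^{(2)}]\le C\,\sG[a_Lm_\Phi]\le Cp.
\]
This is the lower bound in (3).

Conversely, \eqref{e:mbasic} shows that $\widetilde m$ satisfies the hypotheses
of Lemma \ref{l:converse}(ii). So (3) implies Theorem \ref{t:main}(4), and hence
(2). Finally, under $\Ch$, Lemma \ref{l:radial} with $\phi=F$ gives
(3)$\Leftrightarrow$(4).
\end{proof}

\section{Examples}\label{s:ex}

In both examples the form satisfies $\J_\psi$ and has domain $\widehat\sF$. The
constant $a$ may differ in the upper and lower bounds.

\begin{example}
Let $M=\R^n$ and $F(r)=r^2$. For every admissible $\psi$ with
$\int_0^1s\,\psi(s)^{-1}ds<\infty$, Theorem \ref{t:diff} gives
\begin{equation}\label{e:Rn}
p(t,x,y)\asymp R_t^{-n}\wedge\left(\frac t{|x-y|^n\psi(|x-y|)}
+R_t^{-n}e^{-a|x-y|^2/R_t^2}\right),\qquad t>0.
\end{equation}

Here is a rate function for which restriction (a) fails. Let
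$\psi(r)=\exp\int_1^r\beta(s)s^{-1}ds$, where $\beta=3$ on $(r_k,r_{k+1}]$ for odd
$k$ and $\beta=1/2$ elsewhere. The numbers $1=r_1<r_2<\cdots$ are chosen
inductively.

For odd $k$, put $r_{k+1}=(k+1)r_k$. Since $\Phi(r)/r^2$ decreases and
$\Phi\le\psi$,
\begin{equation}\label{e:ex1}
\Phi(r_{k+1})\le\psi(r_{k+1})/(k+1).
\end{equation}
For even $k$, note that $\Phi/\psi$ would tend to $3/4$ if $\beta$ stayed equal
to $1/2$ beyond $r_k$. So we can choose $r_{k+1}\ge kr_k$ with
$\Phi(r_{k+1}/k)\ge\psi(r_{k+1}/k)/2$. Then
$\Phi(r_{k+1})/\Phi(r_{k+1}/k)\le2\sqrt k$. On $(0,1]$ we have
$\Phi(r)=\frac34\sqrt r$.

Thus $\Phi$ has no lower index above $1/2$, either near $0$ or near $\infty$, and
it is not comparable to $\psi$ on $(1,\infty)$. The sharp estimates of
\cite{BKKL1,BKKL2,CKW1,CKW3} therefore do not describe this process for large
times. The Gaussian term in \eqref{e:Rn} cannot be omitted: take
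$|x-y|=R_t=r_{k+1}$ with $k$ odd, and use \eqref{e:ex1}.
\end{example}

\begin{example}
Let $(S,d_S)$ be the unbounded Sierpinski gasket with its geodesic metric and
Hausdorff measure. Put $d_f=\log3/\log2$ and $d_w=\log5/\log2>2$. Equip
$M=\R\times S$ with the product measure and the metric
\[
d\big((u,\xi),(u',\xi')\big)=|u-u'|^{2/d_w}\vee d_S(\xi,\xi').
\]
A similar product is considered for diffusions in \cite[Section 6.3]{Cha}. Here
$V(x,r)\asymp r^D$ with $D=d_f+d_w/2$, and $\Ch$ fails. By \cite{BP}, the product
of the two Brownian motions gives $\Diff(F)$ with $F(r)=r^{d_w}$. Dividing a
geodesic in each factor into equal parts shows that
\[
m_F(t,x,y)\asymp1+H(t,x,y),\qquad
H(t,x,y)=\frac{|u-u'|^2}t+\Big(\frac{d_S(\xi,\xi')^{d_w}}t\Big)^{1/(d_w-1)},
\]
for $x=(u,\xi)$ and $y=(u',\xi')$.

Take $\psi(r)=r^\alpha\vee r^\beta$ with $0<\alpha<d_w<\beta$. Then
$\Phi(r)\asymp r^{d_w}$ for $r\ge1$. For $t\ge1$, Theorem \ref{t:diff} gives
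\[
p(t,x,y)\asymp t^{-D/d_w}\wedge\left(\frac t{d(x,y)^D\psi(d(x,y))}
+t^{-D/d_w}e^{-aH(t,x,y)}\right).
\]
Fix a large $L$, let $d(x,y)=Lt^{1/d_w}$, and let $t\to\infty$. The jump term
becomes negligible. Then $-\log(t^{D/d_w}p(t,x,y))$ has order $L^{d_w}$ if
$\xi=\xi'$, and order $L^{d_w/(d_w-1)}$ if $u=u'$. So no exponent depending only
on $t$ and $d(x,y)$ can give a sharp estimate on this space.
\end{example}

\appendix
\section{Two auxiliary lemmas}

\begin{lemma}\label{l:radial}
Let $\phi$ be admissible with lower index $\theta_1>1$. For each $\lambda>0$
there is $C$ such that $\phi_1(d(x,y),t)\le C\,m_\phi(\lambda t,x,y)$. Under
$\Ch$, we have $m_\phi(t,x,y)\asymp1+\phi_1(d(x,y),t)$.
\end{lemma}

\begin{proof}
Let $r=d(x,y)$. Suppose that $n=m_\phi(\lambda t,x,y)$ is finite, and put
$s_0=\phi^{-1}(\lambda t/n)$. Then $r\le ns_0$. So, for every $s>0$,
\[
\frac rs-\frac t{\phi(s)}\le n\Big(\frac{s_0}s-\frac{\phi(s_0)}{\lambda\phi(s)}\Big)
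\le n\Big(1\vee\sup_{u\ge1}(u-cu^{\theta_1})\Big)\le Cn.
\]

Now assume $\Ch$, and let $n\in\N$ with $n<m_\phi(t,x,y)$. Then
$\phi(Ar/n)>t/n$. Taking $s=KAr/n$ with a large constant $K$ gives
\[
\phi_1(r,t)\ge\frac n{KA}-\frac{Cn}{K^{\theta_1}}\ge cn.
\]
Hence $m_\phi(t,x,y)\le1+C\phi_1(r,t)$.
\end{proof}

\begin{lemma}\label{l:converse}
Assume $\VD$, and suppose that $\fm(t,x,y)\ge c\,d(x,y)/R_t$.

{\rm(i)} If $p\le C\,\sG[\fm]$, then $\UHK(\Phi)$ and $\J_{\psi,\le}$ hold.

{\rm(ii)} If $\SHK(\Phi,\psi;\fm)$ holds and $\fm$ is bounded on
$\{d(x,y)\le R_t\}$, then $\J_\psi$ and $\NDL(\Phi)$ hold.
\end{lemma}

\begin{proof}
(i) For $r=d(x,y)\ge R_t$,
\begin{equation}\label{e:small}
\frac{e^{-\fm(t,x,y)}}{V(x,R_t)}\le\frac{Ct}{V(x,r)\Phi(r)}
\Big(\frac r{R_t}\Big)^{d_2+\alpha_2}e^{-cr/R_t}
\le\frac{R_t}r\cdot\frac{Ct}{V(x,r)\Phi(r)}.
\end{equation}
Since $\Phi\le\psi$, this gives $\UHK(\Phi)$. For non-negative
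$f,g\in\sF\cap C_c(M)$ with disjoint supports,
\begin{equation}\label{e:Jlim}
2\iint f(x)g(y)\,J(dx,dy)=-\sE(f,g)
=\lim_{t\downarrow0}\iint f(x)g(y)\,\frac{p(t,x,y)}t\,\mu(dx)\mu(dy).
\end{equation}
By \eqref{e:small}, the exponential term contributes nothing to this limit. By
regularity, such products $f(x)g(y)$ suffice to compare Radon measures off the
diagonal; compare \cite[Proposition 3.3]{CKW1}. So $J$ has a density, and a
version of it satisfies $\J_{\psi,\le}$.

(ii) For $d(x,y)\ge R_t$ we have $\sG[a_L\fm]\ge j$. So \eqref{e:Jlim} also gives
the lower bound in $\J_\psi$. For $d(x,y)\le R_t$ we have
$p(t,x,y)\ge c/V(x,R_t)$. Let $\eps\le1/2$, $R_t\le\eps r$ and
$x,y\in B(x_0,\eps R_t)\cap M_0$. By \eqref{e:hunt} and $\UHK(\Phi)$,
\[
p^{B(x_0,r)}(t,x,y)\ge\frac c{V(x_0,R_t)}-\frac{Ct}{V(y,r/2)\Phi(r/2)}
\ge\frac{c-C\eps^{\alpha_1}}{V(x_0,R_t)},
\]
with constants independent of $\eps$. A small $\eps$ gives $\NDL(\Phi)$.
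\end{proof}

\begin{thebibliography}{99}

\bibitem{BKKL1} J. Bae, J. Kang, P. Kim and J. Lee, Heat kernel estimates for
symmetric jump processes with mixed polynomial growths. \emph{Ann. Probab.} 47
(2019), 2830--2868.

\bibitem{BKKL2} J. Bae, J. Kang, P. Kim and J. Lee, Heat kernel estimates and
their stabilities for symmetric jump processes with general mixed polynomial
growths on metric measure spaces. arXiv:1904.10189.

\bibitem{BGK} M. T. Barlow, A. Grigor'yan and T. Kumagai, Heat kernel upper
bounds for jump processes and the first exit time. \emph{J. Reine Angew. Math.}
626 (2009), 135--157.

\bibitem{BP} M. T. Barlow and E. A. Perkins, Brownian motion on the Sierpinski
gasket. \emph{Probab. Theory Related Fields} 79 (1988), 543--623.

\bibitem{Cha} D. Chang, Chain characterizations and heat kernel estimates with
position-dependent scaling. arXiv:2612.06684.

\bibitem{CK08} Z.-Q. Chen and T. Kumagai, Heat kernel estimates for jump
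processes of mixed types on metric measure spaces. \emph{Probab. Theory Related
Fields} 140 (2008), 277--317.

\bibitem{CKW1} Z.-Q. Chen, T. Kumagai and J. Wang, Stability of heat kernel
estimates for symmetric non-local Dirichlet forms. \emph{Mem. Amer. Math. Soc.}
271 (2021), no. 1330.

\bibitem{CKW2} Z.-Q. Chen, T. Kumagai and J. Wang, Stability of parabolic Harnack
inequalities for symmetric non-local Dirichlet forms. \emph{J. Eur. Math. Soc.}
22 (2020), 3747--3803.

\bibitem{CKW3} Z.-Q. Chen, T. Kumagai and J. Wang, Heat kernel estimates for
general symmetric pure jump Dirichlet forms. \emph{Ann. Sc. Norm. Super. Pisa Cl.
Sci.} 23 (2022), 1091--1140.

\bibitem{CKSV} S. Cho, P. Kim, R. Song and Z. Vondra\v cek, Heat kernel estimates
for subordinate Markov processes and their applications. arXiv:2103.10152.

\bibitem{EB} S. Eriksson-Bique, On the resistance conjecture. arXiv:2602.05477.

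\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and
Symmetric Markov Processes}, 2nd ed. De Gruyter, 2011.

\bibitem{GHH18} A. Grigor'yan, E. Hu and J. Hu, Two-sided estimates of heat
kernels of jump type Dirichlet forms. \emph{Adv. Math.} 330 (2018), 433--515.

\bibitem{GHHt} A. Grigor'yan, E. Hu and J. Hu, Tail estimates and off-diagonal
upper bounds of the heat kernel. Preprint.

\bibitem{GT} A. Grigor'yan and A. Telcs, Two-sided estimates of heat kernels on
metric measure spaces. \emph{Ann. Probab.} 40 (2012), 1212--1284.

\bibitem{HK99} B. M. Hambly and T. Kumagai, Transition density estimates for
diffusion processes on post critically finite self-similar fractals. \emph{Proc.
London Math. Soc.} 78 (1999), 431--458.

\bibitem{LM} G. Liu and M. Murugan, On the comparison between jump processes and
subordinated diffusions. arXiv:2109.10482.

\bibitem{Mi} A. Mimica, Heat kernel estimates for subordinate Brownian motions.
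\emph{Proc. London Math. Soc.} 113 (2016), 627--648.

\bibitem{Mu20} M. Murugan, On the length of chains in a metric space. \emph{J.
Funct. Anal.} 279 (2020), 108627.

\bibitem{Mu26} M. Murugan, A simplified characterization of stable-like heat
kernel estimates. arXiv:2602.06388.

\bibitem{QYZ} D. Qian, J. Ying and Y. Zheng, Regular subspaces of symmetric
stable processes. arXiv:2207.09166.

\end{thebibliography}

\end{document}
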